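\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Sharp Gaussian inequalities for lattices and codes}
\vspace*{5ex}

\noindent{\bf Introduction.}
\vspace*{1ex}

The \underline{Gaussian} \underline{mass} of a lattice $L\subset\R^n$ at $t>0$ is $\theta_L(t)=\sum_{v\in L}e^{-\pi t|v|^2}$; we write $\theta$ for $\theta_{\Z}$. The \underline{discrete} \underline{Gaussian} on $L$ gives $v$ the probability $e^{-\pi|v|^2}/\theta_L(1)$. Elkies \cite{E1,E2} used theta series to show that $\Z^n$ is the unimodular lattice with the longest shadow, and treated self-dual codes in parallel. Regev and Stephens-Davidowitz \cite{RS2} conjecture that $\Z^n$ is also extremal for the theta series itself. They ask whether $\theta_L\le\theta^n$ whenever $L$ is \underline{stable}, meaning that $L$ has covolume 1 and no sublattice has covolume less than~1. Unimodular lattices are stable. For these the conjecture is known in rank at most 32 \cite{K1}, for lattices made from binary codes by Construction~A \cite{K2}, and for extremal lattices \cite{SDS}.

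We prove two sharp inequalities of this kind. The first concerns an arbitrary lattice, of any rank, stretched in one direction. It compares the resulting theta series with that of $\Z$, and equality detects exactly the orthogonal summands of rank~1. In particular it gives the largest possible fourth moment of a linear function of a discrete Gaussian, given its variance. The opposite bound, that the kurtosis is at least~3, is in \cite{RS1}. For Eisenstein lattices the same argument singles out $A_2$.

The second inequality concerns an arbitrary binary code. It bounds the weight enumerator at $q^2$ by the weight enumerators of the subcodes at $q$. We then show that its analogue for lattices would imply the conjecture of \cite{RS2} in every rank. We have not proved that analogue, so the conjecture is not settled here; nor do we determine the constants $N_k$ asked for in \cite{E2}.

\vspace*{3ex}
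\noindent{\bf Estimates for lattices}
\vspace*{1ex}

Let $L\subset\R^n$ be a lattice of rank $n$, and $U$ a subspace of dimension $d$. Write $v=v_U+v_\perp$ with $v_U\in U$ and $v_\perp\in U^\perp$, and for $y>0$ put
$$
g_y(v)=e^{-\pi(|v_\perp|^2+y|v_U|^2)},\qquad \vartheta(y)=\sum_{v\in L}g_y(v).
$$
We do not assume that $U$ or $U^\perp$ contains any nonzero lattice vector.

\vspace*{1ex}
{\bf Theorem 1.} {\sl Let $U$ be the line spanned by a unit vector $u$, and let $t>0$. Then:

i) If $L$ is the orthogonal sum of $\Z\sqrt t\,u$ and $L\cap U^\perp$, the ratio $\vartheta(y)/\theta(ty)$ is constant.

ii) Otherwise this ratio has negative second derivative at each of its critical points. Hence it has at most one critical point, and it increases strictly before that point and decreases strictly after it.}

\vspace*{1ex}
An \underline{Eisenstein} \underline{lattice} is a lattice in $\C^{n/2}$ preserved by $e^{2\pi i/3}$. Let $A$ be the hexagonal lattice $A_2$, scaled to covolume~1.

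\vspace*{1ex}
{\bf Theorem 1A.} {\sl Let $L$ be an Eisenstein lattice, $U$ a complex line, and $t>0$. The ratio $\vartheta(y)/\theta_A(ty)$ is constant if $L$ is the orthogonal sum of $L\cap U^\perp$ and a copy of $\sqrt t\,A$ in $U$. Otherwise it behaves as in part~(ii) of Theorem~1.}

\vspace*{1ex}
{\sl Proof}\/: We treat both theorems together. Let $\Lambda=\Z$ or $A$ according as $d=1$ or~2, and put $c=2/d$. By the {\sl model} we mean the case $L=\Lambda$, $U=\R^d$; its quantities carry a subscript~0. The statements about orthogonal sums are clear. The plan is to derive a differential inequality for $\vartheta$ that is an equation for the model, and to integrate it toward both ends of $(0,\infty)$.

\vspace*{1ex}
{\sl The differential inequality.} Let $a(y)$ be the vector, indexed by $L/2L$, whose entry at a class is the sum of $g_y(v)^{1/2}$ over that class. The pairs of vectors congruent mod $2L$ are the pairs $(v+w,v-w)$ with $v,w\in L$. So, with $\mu=(\alpha+\alpha')/2$ and $\delta=(\alpha-\alpha')/2$,
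\begin{equation}\label{dup}
\begin{split}
K(\alpha,\alpha')&:=\bigl(a(y+\alpha),a(y+\alpha')\bigr)\\
&\phantom{:}=\sum_{v,w\in L}g_{y+\mu}(v)\,g_{y+\mu}(w)\cosh\bigl(2\pi\delta\,(v_U,w_U)\bigr).
\end{split}
\end{equation}
This is Riemann's duplication formula. Its use as a source of inequalities comes from \cite{RS1}; we carry it one order further.

In (\ref{dup}) we may replace $(v_U,w_U)^2$ by $|v_U|^2|w_U|^2/d$, and $(v_U,w_U)^4$ by $3|v_U|^4|w_U|^4/(d(d+2))$. This is trivial for $d=1$, and for $d=2$ it follows by averaging $v$ over the sixth roots of unity. Thus
$$
K=\vartheta^2+c\,\delta^2\vartheta'^2+\frac{c^2}{2(1+c)}\,\delta^4\vartheta''^2+O(\delta^6),
$$
all functions being evaluated at $y+\mu$. Put $x=\vartheta'/\vartheta$ and $\kappa=x'-cx^2$. Then
$$
\log K=2\log\vartheta+c\,x^2\delta^2+J\delta^4+O(\delta^6),\qquad
J=\frac{c^2\kappa^2}{2(1+c)}+c^2\kappa x^2+\frac{c^3x^4}{2}.
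$$
Let $\ell_{ij}=\partial_\alpha^i\partial_{\alpha'}^j\log K$ at $(0,0)$. Since $4\partial_\alpha\partial_{\alpha'}=\partial_\mu^2-\partial_\delta^2$, we get
$$
\ell_{11}=\kappa/2,\qquad \ell_{12}=\kappa'/4,\qquad
8\ell_{22}=\kappa''-c\,(x^2)''+12J .
$$
Substituting $(x^2)''=2\kappa^2+8c\kappa x^2+6c^2x^4+2x\kappa'$ gives
$$
8(\ell_{22}+2\ell_{11}^2)=\kappa''-2cx\kappa'+4c^2x^2\kappa+\gamma\kappa^2,
\qquad \gamma=4-2c+\frac{6c^2}{1+c}.
$$

Now rescale $a$ to the curve $\tilde a(\alpha)=|a(y)|\,a(y+\alpha)/K(\alpha,0)$. Its inner products are
$$
\bigl(\tilde a(\alpha),\tilde a(\alpha')\bigr)=\frac{K(\alpha,\alpha')K(0,0)}{K(\alpha,0)K(0,\alpha')}.
$$
Hence $\tilde a'(0)$ and $\tilde a''(0)$ are orthogonal to $a(y)$, and their Gram matrix is
$$
\begin{pmatrix}\ell_{11}&\ell_{12}\\ \ell_{12}&\ell_{22}+2\ell_{11}^2\end{pmatrix}.
$$
It follows that $\kappa\ge0$ and
\begin{equation}\label{gram}
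\kappa\kappa''-\kappa'^2-2cx\kappa\kappa'+4c^2x^2\kappa^2+\gamma\kappa^3\ge0 .
\end{equation}
For the model, all nonzero classes of $\Lambda/2\Lambda$ are equivalent under automorphisms. So the curve $a$ lies in a plane, the Gram matrix is singular, and (\ref{gram}) is an equality.

\vspace*{1ex}
{\sl A change of variable.} Put $h=\vartheta^{\,c}$ and $d\sigma=h^2\,dy$. The function $h$ is strictly decreasing and at least~1. By Poisson summation, $y^{d/2}\vartheta(y)$ is a constant multiple of $\vartheta^*(1/y)$, where $\vartheta^*$ is formed from the dual lattice. So $yh$ is strictly increasing and has a positive limit as $y\to0$. In particular $\sigma$ runs over all of $\R$.

Both $h$ and $yh$ solve
$$
f_{\sigma\sigma}=Vf,\qquad V=c\,\kappa\,h^{-4}\ge0,
$$
and $V$ is real analytic in $\sigma$. Wherever $V>0$ we have
$$
h^4(\log V)_{\sigma\sigma}=(\log\kappa)''-2cx\kappa'/\kappa+4c^2x^2-4c\kappa,
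$$
so that (\ref{gram}) becomes
\begin{equation}\label{liou}
(\log V)_{\sigma\sigma}\ge-\Gamma V .
\end{equation}
Here $\Gamma=4+\gamma/c$, which is 8 for $d=1$ and 9 for $d=2$.

The model potential $V_0$ is not identically zero, since a positive nonconstant function on $\R$ is not linear. It satisfies (\ref{liou}) with equality where it is positive. By analyticity, then,
$$
V_0=(2\lambda^2/\Gamma)\cosh^{-2}(\lambda\sigma+\phi)
$$
on all of $\R$, for some $\lambda>0$ and $\phi$. (This is the hypergeometric equation of Jacobi for $d=1$, and of the Borweins \cite{BB} for $d=2$.) Note that
\begin{equation}\label{b0}
b_0:=(V_0)_\sigma/V_0^{3/2}=-\sqrt{2\Gamma}\,\sinh(\lambda\sigma+\phi)
\end{equation}
decreases strictly from $+\infty$ to $-\infty$.

\vspace*{1ex}
{\sl Comparison.} In this paragraph primes denote $d/d\sigma$. For $b\in\R$ let $V^b$ solve (\ref{liou}) with equality, with value 1 and derivative $b$ at $\sigma=0$. By (\ref{b0}) it is a rescaled translate of $V_0$. So $f''=V^bf$ has a positive solution $f_b$ with $f_b'<0$, obtained from $h_0$. Put $\rho(b)=-f_b'(0)/f_b(0)$. We claim:

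\begin{quote}
{\sl Let $V\ge0$ be smooth on $[0,\infty)$ and satisfy (\ref{liou}) where it is positive, with $V(0)=1$ and $V'(0)\ge b$. If $f$ is a positive decreasing solution of $f''=Vf$, then $-f'(0)/f(0)\ge\rho(b)$, with equality only if $V=V^b$.}
\end{quote}

Let $M=\int_0^\sigma V$ and $M_b=\int_0^\sigma V^b$. Before the first zero of $V$ we have $V'\ge(b-\Gamma M)V$, and therefore
$$
M'\ge\Phi(M):=1+bM-\Gamma M^2/2 .
$$
Also $M_b'=\Phi(M_b)$, and $M_b$ stays below the positive root of $\Phi$. So $M\ge M_b$ up to the first zero of $V$. If there is such a zero, then $\Phi(M)\le0$ there, so $M$ has already reached that root. Thus $M\ge M_b$ on all of $[0,\infty)$. Now
\begin{align*}
\bigl[f'f_b-ff_b'\bigr]_0^T&=\int_0^T(V-V^b)ff_b\\
&=\bigl((M-M_b)ff_b\bigr)(T)-\int_0^T(M-M_b)(ff_b)' .
\end{align*}
Both $f$ and $f_b$ are positive, decreasing and convex, so $f'f_b-ff_b'$ tends to 0 at infinity. Since $(ff_b)'<0$, letting $T\to\infty$ proves the claim. Taking $V=V^{b'}$ with $b'>b$, we also see that $\rho$ is strictly increasing.

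\vspace*{1ex}
{\sl Conclusion.} Put $s=-c\,yx$ and $\beta=c\,y^2\kappa$. Then $0<s<1$, and
\begin{equation}\label{sprime}
y\,\frac{ds}{dy}=s(1-s)-\beta .
\end{equation}
Moreover
$$
-\frac{h_\sigma}{h}=\frac{s}{yh^2},\qquad
\frac{(yh)_\sigma}{yh}=\frac{1-s}{yh^2},\qquad
\sqrt V=\frac{\sqrt\beta}{yh^2}.
$$
Fix a point where $\beta>0$, and let $b=V_\sigma/V^{3/2}$ there. Translate and rescale $\sigma$ so that this point is $0$ and $V(0)=1$. Apply the claim to $h$ on the right of the point, and to $yh$ on its left. We obtain
\begin{equation}\label{two}
s/\sqrt\beta\ge\rho(b),\qquad (1-s)/\sqrt\beta\ge\rho(-b).
\end{equation}
For the model both are equalities. Hence $s_0/(1-s_0)=\rho(b_0)/\rho(-b_0)$, and $s_0$ is strictly decreasing. Its limits at $0$ and $\infty$ are 1 and~0.

The derivative of $\log(\vartheta(y)/\theta_\Lambda(ty))$ with respect to $\log y$ is $(s_0(ty)-s(y))/c$. Let $y$ be a critical point, so that $s(y)=s_0(ty)$. By (\ref{sprime}) the second derivative there is $(\beta(y)-\beta_0(ty))/c$. This is negative if $\beta(y)=0$. Otherwise use the first inequality of (\ref{two}) if $b\ge b_0(ty)$, and the second if $b\le b_0(ty)$. In either case $\beta(y)\le\beta_0(ty)$.

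It remains to show that equality here forces $L$ to split. It gives $b=b_0(ty)$ and $V=V^b$ on a half-line, and so on all of $\R$ by analyticity. After an affine change of $\sigma$, the functions $h$ and $yh$ then solve the same equation as their model counterparts, with the same logarithmic derivatives at one point. So they are proportional to those counterparts. This gives $\vartheta(y)=\vartheta(\infty)\,\theta_\Lambda(ty)$ for all $y$.

By uniqueness of Laplace transforms, the projection $P$ of $L$ to $U$ has the same set of norms as $\sqrt t\,\Lambda$. It is therefore discrete. Being a module over $\Z$ or $\Z[e^{2\pi i/3}]$, it is a copy of $\sqrt t\,\Lambda$. So $L_0=L\cap U^\perp$ has rank $n-d$, and the components $v_\perp$ over any point of $P$ form a translate of $L_0$. By Poisson summation such a translate has Gaussian mass at most $\theta_{L_0}(1)=\vartheta(\infty)$, with equality only for $L_0$ itself. Our formula for $\vartheta$ requires equality at every point of $P$. Hence $L=P\oplus L_0$.~~$\Box$

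\vspace*{1ex}
Now let $v$ be the discrete Gaussian on any lattice $L$, and let $X=(v,u)$ for a unit vector $u$. Let $X_t$ be the discrete Gaussian on $\sqrt t\,\Z$. Since $\E X^2=s(1)/2\pi$ and $\E X_t^2=s_0(t)/2\pi$, there is exactly one $t$ with $\E X^2=\E X_t^2$.

\vspace*{1ex}
{\bf Corollary.} {\sl For this $t$:

i) $\E e^{-\lambda X^2}\le\E e^{-\lambda X_t^2}$ for all nonzero $\lambda>-\pi$.

ii) $\E|X|^p\ge\E|X_t|^p$ for $0<p<2$, and $\E|X|^p\le\E|X_t|^p$ for $2<p\le4$.

iii) $\theta_L(1)\ge\theta(t)\,\theta_{L\cap u^\perp}(1)$.

\noindent Each inequality is strict unless $\Z\sqrt t\,u$ is an orthogonal summand of $L$.}

\vspace*{1ex}
{\sl Proof}\/: The choice of $t$ makes $y=1$ a critical point in Theorem~1. Comparing $y=1$ with $y=1+\lambda/\pi$ gives (i), and comparing it with $y=\infty$ gives (iii). The second derivative at $y=1$ gives the case $p=4$. For the rest of (ii), note that $|X|^p$ is a positive constant times
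$$
\int_0^\infty(1-e^{-\lambda X^2})\frac{d\lambda}{\lambda^{1+p/2}}
\quad\hbox{or}\quad
\int_0^\infty(e^{-\lambda X^2}-1+\lambda X^2)\frac{d\lambda}{\lambda^{1+p/2}}
$$
for $0<p<2$ and $2<p<4$ respectively, and apply (i).~~$\Box$

\vspace*{1ex}
By (iii), a lattice of any rank with Gaussian mass $\theta_L(1)\le\theta(t')$ has variance at most $\E X_{t'}^2$ in every direction, and this is best possible for each $t'$.

If $L$ is unimodular then $\vartheta(y)/\theta(y)$ is invariant under $y\mapsto1/y$, so $t=1$ for every $u$. Thus in every rank
$$
3\le\frac{\E X^4}{(\E X^2)^2}\le\frac{\E X_1^4}{(\E X_1^2)^2}=12.578\ldots,
$$
the first inequality being that of \cite{RS1}. The directions attaining the upper bound are exactly the vectors of norm~1 in $L$, which generate the summand $\Z^r$ removed in \cite{E2}. For unimodular $L$, part (iii) can also be read off from the linear programming bound in dimension~1 \cite[\S9]{CK}. In the same way, if an Eisenstein lattice satisfies $L^*=iL$, then $\vartheta(y)/\theta_A(y)$ is largest at $y=1$ for every complex line.

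\vspace*{3ex}
\noindent{\bf Estimates for binary codes}
\vspace*{1ex}

For codes we can treat all directions at once. Let $F=\Z/2\Z$, and fix $q_1,\ldots,q_N\in[0,1]$. Give a word $z\in F^N$ the mass $w(z)=\prod_{j:z_j=1}q_j$, and for a set $S$ of words put $W_S=\sum_{z\in S}w(z)$. When every $q_j$ equals $q$, this is the weight enumerator $W_S(q)$. All codes below are linear.

\vspace*{1ex}
{\bf Theorem 2.} {\sl Let $B\subset C\subset F^N$ be codes with $\dim C/B=k$, and let $0\le r\le1$. Then
\begin{equation}\label{code}
\Bigl(\sum_{x\in C/B}W_x^2\Bigr)^{1/2}\le(1+r^2)^{k/2}\max_{B\subset D\subset C}\frac{W_D}{(1+r)^{\dim D/B}},
\end{equation}
the maximum being over all codes $D$ between $B$ and $C$ inclusive.}

\vspace*{1ex}
Equality holds when $k=1$ and $W_C=(1+r)W_B$, and for direct sums of such pairs. So the constant is sharp for all $k$ and $r$.

\vspace*{1ex}
{\sl Proof}\/: We need a correlation inequality and a convexity statement.

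\vspace*{1ex}
{\sl Correlation.} This is Ginibre's argument \cite{G}. The function $w$ has nonnegative Fourier coefficients. In particular $W_x\le W_B$ for every coset $x$ of $B$. Let $D$ be a code, $Y$ one of its cosets, and $\chi$ a character of $F^N$. Write $\E_Y$ for the mean over $Y$ with respect to $w$. Then
$$
W_DW_Y\,(\E_D\chi\pm\E_Y\chi)=\sum_{e\in Y}(1\pm\chi(e))\sum_{z\in D}\chi(z)\,w(z)\,w(z+e).
$$
Here $w(z)w(z+e)$ is $w(e)$ times the product of $q_j^2$ over those $j$ with $z_j=1$ and $e_j=0$. As a function of $z$ this also has nonnegative Fourier coefficients, so the inner sum is nonnegative. Therefore
\begin{equation}\label{gin}
|\E_Y\chi|\le\E_D\chi .
\end{equation}
Suppose $B\subset D\subset C$. By Parseval's identity, the sum of $(W_x/W_Y)^2$ over the cosets $x$ of $B$ inside $Y$ is the mean of $(\E_Y\chi)^2$ over the characters trivial on $B$. By (\ref{gin}) it is largest for $Y=D$. Hence
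\begin{equation}\label{split}
\sum_{x\in C/B}W_x^2\le\Bigl(\sum_{x\in D/B}W_x^2\Bigr)\Bigl(\sum_{Y\in C/D}W_Y^2\Bigr)\Big/W_D^2 .
\end{equation}

{\sl Convexity.} Let $k\ge2$. Consider real functions $a$ on $F^k$ with $a(0)=1$ whose sum $\Sigma$ lies in $[1,2^k]$, and define $r$ by $\Sigma=(1+r)^k$. We claim that those with $|a|^2\le(1+r^2)^k$ form a convex set $\cal K$.

Let $a_\perp$ be the component of $a$ orthogonal to the plane $\Pi$ spanned by the constant function and the delta function at~0. Then $|a|^2=1+\ell^2+|a_\perp|^2$, where $\ell=(\Sigma-1)/\sqrt{2^k-1}$. So $\cal K$ is defined by $|a_\perp|\le R(\Sigma)$, where
$$
R=\sqrt{H^2-\ell^2},\qquad H=\sqrt{(1+r^2)^k-1}.
$$
Here $R$ is the distance from $(1,r)^{\otimes k}$ to $\Pi$. It is positive, and hence smooth, for $0<r<1$. We must show that $R$ is concave in $\Sigma$. We have
$$
\frac{dH}{d\Sigma}=\frac rH\Bigl(\frac{1+r^2}{1+r}\Bigr)^{k-1}.
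$$
Both factors decrease for $0<r\le\sqrt2-1$, that is, for $\Sigma\le2^{k/2}$. In that range $H$ is concave, and so is $R$, the geometric mean of $H-\ell$ and $H+\ell$. The unitary Fourier transform preserves $\Pi$, and takes $(1,r)^{\otimes k}$ to $2^{-k/2}(1+r,1-r)^{\otimes k}$. So $R(\Sigma)=2^{-k/2}\,\Sigma\,R(2^k/\Sigma)$, which gives concavity for $\Sigma\ge2^{k/2}$. As $R$ is smooth at $2^{k/2}$, the claim follows.

\vspace*{1ex}
{\sl Induction.} We induct on $k$, the case $k=0$ being trivial, and for fixed $k$ on the number of $j$ with $0<q_j<1$. Call $D$ {\sl proper} if $D\ne B,C$.

Suppose a proper $D$ attains the maximum in (\ref{code}). Then it also attains the maxima for the pairs $B\subset D$ and $D\subset C$. Applying the theorem to these two pairs and using (\ref{split}) gives (\ref{code}).

The maximum is attained at $C$ when $r=0$, and at $B$ when $r=1$. If $B$ alone attains it, we decrease $r$; if $C$ alone attains it, we increase $r$. Either move lowers the right side of (\ref{code}), and we continue until there is a tie. We may therefore assume that the maximum is attained at $B$ and $C$ and nowhere else. That is,
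\begin{equation}\label{stab}
W_C=(1+r)^kW_B,\qquad W_D<(1+r)^{\dim D/B}W_B\quad\hbox{for proper }D .
\end{equation}
For $k=1$ equality now holds in (\ref{code}). For $k\ge2$ we must show that the function $a(x)=W_x/W_B$ lies in $\cal K$.

If every $q_j$ were 0 or 1, then $a$ would be the indicator function of a subspace. Some one-dimensional $D/B$ would then violate (\ref{stab}). So we can choose $j$ with $0<q_j<1$. Let this $q_j$ vary, redefining $r$ by the first equation in (\ref{stab}). Take the largest subinterval of $[0,1]$ about the given value on which the strict inequalities persist. At each of its endpoints $B$ and $C$ still attain the maximum, and either a proper $D$ attains it too or $q_j\in\{0,1\}$. In both cases the theorem is already known, so $a\in\cal K$ at both endpoints.

Each $W_x$ is an affine function of $q_j$, and $W_B\ge1$. Hence the given $a$ is a convex combination of its values at the two endpoints, and it lies in $\cal K$.~~$\Box$

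\vspace*{1ex}
Splitting at an extremal subobject is the method that \cite{RS2} uses on the boundary of the set of stable lattices. Here convexity disposes of the interior.

Take $B=0$ and all $q_j=q$. Theorem~2 then says:
\begin{quote}
{\sl If $W_D(q)\le(1+r)^{\dim D}$ for every subcode $D$ of $C$, then also $W_D(q^2)\le(1+r^2)^{\dim D}$ for every subcode.}
\end{quote}
Samorodnitsky's bounds \cite{Sa} estimate a weight enumerator from the dimensions of shortened codes; here the input can be the weight enumerators at any $q$. The limit $q\to1$ contains the inequality of \cite{K2}. Indeed, a subcode $D$ of a self-dual code has support of size at least $2\dim D$. So for any $0<\eta<2$ the hypothesis holds with $r=q^\eta$ when $q$ is near~1. Repeated squaring extends it to all $q$, and letting $\eta\to2$ gives $W_C(q)\le(1+q^2)^{N/2}$.

Symmetry can make the hypothesis automatic. Averaging (\ref{gin}) over cosets gives $\E_{D'}\chi\le\E_D\chi$ whenever $D\subset D'$. Take $D'=D+E$, and impose the parity checks of $E$ one at a time; this gives $W_DW_E\le W_{D\cap E}W_{D+E}$. So the subcodes attaining the maximum in (\ref{code}) are closed under sums, and the largest one is invariant under automorphisms. Choose $r$ with $(1+r)^k=W_C(q)$. We conclude that if the automorphism group of a $k$-dimensional code $C$ acts irreducibly on $C$, then
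$$
W_C(q^2)^{1/k}-1\le\bigl(W_C(q)^{1/k}-1\bigr)^2\qquad(0\le q\le1).
$$

\vspace*{3ex}
\noindent{\bf Can we go past one direction?}
\vspace*{1ex}

Replace $B\subset C$ by $2L\subset L$, and $w$ by $e^{-\pi t|v|^2/2}$. By duplication, as in (\ref{dup}), the left side of (\ref{code}) becomes $\theta_L(t)$. So we ask whether every lattice $L$ of rank $n$ satisfies, for $t>0$ and $0\le r\le1$,
\begin{equation}\label{q}
\theta_L(t)\le(1+r^2)^{n/2}\max_{2L\subset L'\subset L}\frac{\theta_{L'}(t/2)}{(1+r)^{\dim L'/2L}} .
\end{equation}

{\bf Proposition.} {\sl If (\ref{q}) holds for all stable lattices of rank at most $n_0$, then each of them satisfies $\theta_L\le\theta^n$.}

\vspace*{1ex}
{\sl Proof}\/: We use three standard facts, for which see \cite[\S2]{RS2}. The stable lattices of a given rank form a compact set closed under duality. Every lattice has a canonical filtration whose quotients are dilates of stable lattices by increasing factors. And the Gaussian mass of a lattice is at most the product of the masses of these quotients.

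Consider $(\theta_L(t)^{1/n}-\theta(t))/(1+t^{-1/2})$ for stable $L$ of rank $n\le n_0$. It is unchanged under $(L,t)\mapsto(L^*,1/t)$, and it tends to 0 uniformly as $t\to\infty$. If the conclusion fails, it therefore attains a maximum $\epsilon>0$ at some $(L,t)$. Put $f(\tau)=\theta(\tau)+\epsilon+\epsilon\tau^{-1/2}$. Since $s_0$ is decreasing, $\theta$ is log-convex as a function of $\log\tau$, and hence so is $f$.

Let $2L\subset L'\subset L$ with $\dim L'/2L=j$. Let $\sqrt{t_1}\le\cdots\le\sqrt{t_n}$ be the dilation factors of its canonical filtration, each repeated according to rank. Then $\theta_{L'}(\tau)\le\prod_if(t_i\tau)$. A sublattice of $L'$ of rank $i$ has index at least $2^{i-j}$ in its saturation in $L$. So its covolume is at least $\max(1,2^{i-j})$, while $L'$ has covolume $2^{n-j}$. It follows that $(\log t_i)$ is majorized by the sequence with $j$ entries $0$ and $n-j$ entries $\log4$. Hence
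$$
\theta_{L'}(t/2)\le f(t/2)^jf(2t)^{n-j}.
$$
Apply (\ref{q}) with $1+r=f(t/2)/f(2t)$, which lies in $[1,2]$. Since $\theta_L(t)=f(t)^n$, we get
$$
f(t)\le\bigl|\bigl(f(2t),\,f(t/2)-f(2t)\bigr)\bigr| .
$$
Now for each of the three summands $g$ of $f$, the plane vector $(g(2t),\,g(t/2)-g(2t))$ has length exactly $g(t)$; for $g=\theta$ this is duplication again. The vectors for the other two summands are positive multiples of $(1,0)$ and $(1,1)$, which are not parallel. So the right side is strictly less than $f(t)$, a contradiction.~~$\Box$

\vspace*{1ex}
Most of the proof of Theorem~2 applies to lattices. The convex set $\cal K$ is the same, and the analogue of (\ref{gin}) follows from \cite{RS1}. What is missing is a substitute for $q_j$: a parameter that can be moved both ways and on which the masses of the cosets depend affinely.

\begin{thebibliography}{99}
\bibitem{BB} J.~M. Borwein and P.~B. Borwein, A cubic counterpart of Jacobi's identity and the AGM, {\sl Trans. Amer. Math. Soc.} {\bf 323} (1991), 691--701.
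\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, {\sl J. Amer. Math. Soc.} {\bf 20} (2007), 99--148.
\bibitem{E1} N.~D. Elkies, A characterization of the $\Z^n$ lattice, {\sl Math. Res. Lett.} {\bf 2} (1995), 321--326.
\bibitem{E2} N.~D. Elkies, Lattices and codes with long shadows, {\sl Math. Res. Lett.} {\bf 2} (1995), 643--651; arXiv:math/9906086.
\bibitem{G} J. Ginibre, General formulation of Griffiths' inequalities, {\sl Comm. Math. Phys.} {\bf 16} (1970), 310--328.
\bibitem{K1} S.~D. Kominers, A sharp reverse Minkowski inequality for the Gaussian mass of integral unimodular lattices through rank 32, arXiv:2606.01347.
\bibitem{K2} S.~D. Kominers, Majorization and Gaussian-mass maximality for Construction-A lattices from binary self-dual codes, arXiv:2606.03482.
\bibitem{RS1} O. Regev and N. Stephens-Davidowitz, An inequality for Gaussians on lattices, {\sl SIAM J. Discrete Math.} {\bf 31} (2017), 749--757.
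\bibitem{RS2} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, {\sl Ann. of Math.} {\bf 199} (2024), 1--49.
\bibitem{Sa} A. Samorodnitsky, An upper bound on $\ell_q$ norms of noisy functions, {\sl IEEE Trans. Inform. Theory} {\bf 66} (2020), 742--748.
\bibitem{SDS} M. Shi, X. Dai and P. Sol\'e, Gaussian mass inequalities for lattices, arXiv:2611.19749.
\end{thebibliography}

\end{document}
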